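\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\Det{{\rm Det}}
\def\Tr{{\rm Tr}}
\def\grad{{\rm grad}}
\def\osc{{\rm osc}}

\title[Sharp determinant inequality]{The sharp determinant inequality
for noncommutative two-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and Moscovici proved that, among the conformal deformations of given area
of a flat noncommutative $2$-torus, the Ray--Singer determinant is largest at the
flat metric. We show that for every irrational angle their inequality remains
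true, with the same constant, when the determinant is multiplied by the distortion
$\|k\|_r\|k^{-1}\|_r$ of the Weyl factor $k$, for $r$ small. No higher power of
the distortion is allowed, whatever the constant. For all admissible powers and
all $0<r\le\infty$ we compute the logarithm of the best constant from the
continued fraction of the angle, up to a uniformly bounded error. The critical
power is topological in origin and has no classical counterpart. It also gives the
exact amount of total modular curvature below which the distortion is bounded.
\end{abstract}

\maketitle

\section*{Introduction}

The determinant of the Laplacian measures how far a surface is from having
constant curvature. Osgood, Phillips and Sarnak \cite{OPS} showed that, for fixed
area and conformal class, it is maximal at the uniform metric. Through Polyakov's
formula, the inequalities of Moser and Onofri \cite{Mo,On,Fo} tell how fast it
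decays away from that metric. Since the determinant is defined by the spectrum,
both the maximum and the rate of decay make sense for a noncommutative space.

\medskip

For the noncommutative two-torus the first question has been answered. A conformal
change of the flat metric of modulus $\tau$ is given by a smooth selfadjoint
dilaton $h$. It has Weyl factor $k=e^{h/2}$, area $\vp(1)=\vp_0(e^{-h})$ and
Laplacian $\triangle_\vp=k\triangle k$. After the Gauss--Bonnet theorem of
\cite{CT}, the curvature of these metrics was computed in \cite{CM,FK}. Connes and
Moscovici integrated it to a closed formula for the determinant, and deduced
\cite[Theorem 4.6]{CM} that
\begin{equation*}
 \frac{\Det'\triangle_\vp}{\vp(1)}\le \Det'\triangle , \tag{1}
\end{equation*}
with equality only for scalar $k$. Lesch and Moscovici \cite{LM} extended this
extremal property to Heisenberg modules.

The second question is not settled by the Sobolev inequalities available on
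noncommutative tori \cite{XXY,STTZ,LZ}. The logarithm of the determinant is not a
quadratic form in $h$, and it does not dominate the Dirichlet integral: along the
multiples of a projection it grows only linearly \cite[\S5.1]{CM}.

\medskip

This paper determines the rate of decay. For $0<r<\infty$ put
$\|k\|_r=\vp_0(k^r)^{1/r}$, and let $\|k\|_\infty$ be the operator norm. The
\emph{distortion} $\|k\|_r\|k^{-1}\|_r$ is scale invariant, is at least $1$, and
equals $1$ only for scalar $k$. Let $\cC_\theta(\sigma,r)\in[1,\infty]$ be the best
constant in
\begin{equation*}
 \big(\|k\|_r\|k^{-1}\|_r\big)^{\sigma}\;\frac{\Det'\triangle_\vp}{\vp(1)}
 \le \cC_\theta(\sigma,r)\,\Det'\triangle . \tag{2}
\end{equation*}
Our main result, Theorem \ref{main}, has three parts. First, there is $c>0$,
independent of the irrational angle $\theta$, such that
\[
 \cC_\theta(\sigma,r)=1\qquad\text{for }\sigma\le1,\ \sigma r\le c ,
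\]
with equality in (2) only for scalar $k$. Second, for all $\sigma\le 1$ and all
$r\le\infty$,
\begin{equation*}
 \log\cC_\theta(\sigma,r)=\frac{3\sigma^2}{2}\sum_{n\ge0}
 \Big(\frac1{q_n}-\frac{4}{3\sigma r}\Big)_{\!+}\log\frac{q_{n+1}}{q_n}
 +O(\sigma^2). \tag{3}
\end{equation*}
Here the $q_n$ are the denominators of the convergents of $\theta$, and the error
is uniform in $\theta$, $\sigma$ and $r$. Third, $\cC_\theta(\sigma,r)=\infty$
whenever $\sigma>1$.

On the ordinary torus the threshold for (2) is that of Moser's inequality,
$\sigma r=4/3$. On an irrational torus this threshold disappears and is replaced by
$\sigma=1$. For $r=\infty$ the series in (3) becomes Brjuno's, and the formula
resembles the estimate of Yoccoz and Buff--Ch\'eritat \cite{Yo,BC} for the size of
quadratic Siegel disks.

\medskip

The same threshold governs the curvature. Theorem \ref{curv} bounds the distortion
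of every metric whose total absolute modular curvature is at most $\kappa<1$, and
shows that no bound holds for $\kappa=1$.

\medskip

The proof cuts the dilaton into spectral layers and estimates the capacity of each,
following Maz'ya's truncation method \cite{Ma}. Most layers can be moved by a
coherent state map to a rational torus, where the classical isoperimetric
inequality applies. A bounded number of layers remain, and these decide the
critical power. They are close to projections, whose energy is bounded below by
their Chern number \cite{DKL,DLL}. The main difficulty is that they are close only
in measure, so that they have no Chern number themselves, while the endpoint
$\sigma=1$ allows no loss in the bound. This is overcome in Proposition \ref{thin}.

\tableofcontents

\section{Dilatons and their energy}

We fix the notation and recall the results of \cite{CM} and \cite{DKL} on which the
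paper rests. The modulus $\tau$, with $\tau_2=\Im\tau>0$, is fixed, and
$\theta\in(0,1)$ is irrational. \emph{All constants $C,c,\dots$, including those
implied by $O(\cdot)$, depend on $\tau$ only.}

\subsection{Notations}
For real $\vartheta$, let $A_\vartheta$ be the universal $C^*$-algebra generated by
unitaries $W_m$, $m\in\Z^2$, with
\[
 W_mW_n=e^{\pi i\vartheta(m_2n_1-m_1n_2)}W_{m+n}.
\]
Let $\vp_0$ be its canonical faithful tracial state, $x_m=\vp_0(W_m^*x)$ the
Fourier coefficients of $x$, and $A^\infty_\vartheta$ the subalgebra on which they
decay rapidly. The translations are $T_zW_m=e^{im\cdot z}W_m$, $z\in\R^2$. The
derivations are $\delta_jW_m=m_jW_m$, $\delta=\delta_1+\bar\tau\delta_2$ and
$\delta^*=\delta_1+\tau\delta_2$, and $\triangle=\delta\delta^*$. We put
\[
 Q(m)=\frac{\pi}{\tau_2}|m_1+\tau m_2|^2,\quad L=\frac\pi{\tau_2}\triangle,\quad
 \cE(x)=\frac\pi{\tau_2}\|\delta x\|_2^2=\sum_mQ(m)|x_m|^2 .
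\]
The ellipse $\{Q\le R\}$ has area $R$. For $R\ge1$ it therefore contains
$R+O(\sqrt R)$ points of any translate of $\Z^2$, and for some $C_0\ge1$
\begin{equation}\label{count}
 \#\{m\ne0: Q(m)\le R\}\le C_0R\qquad(R>0).
\end{equation}
We write $\cD$ for the set of selfadjoint $x\in A_\theta$ with $\cE(x)<\infty$, and
$\mu_x$ for the spectral distribution of a selfadjoint $x$ under $\vp_0$.

The convergents $p_n/q_n$ of $\theta$, with $q_0=1$, satisfy
\begin{equation}\label{cf}
 \frac1{2q_nq_{n+1}}<\Big|\theta-\frac{p_n}{q_n}\Big|<
 \Big|\frac{p_{n+1}}{q_{n+1}}-\frac{p_n}{q_n}\Big|=\frac1{q_nq_{n+1}},\qquad
 \sum_n\frac{1+\log q_n}{q_n}\le C .
\end{equation}
For $0<\rho\le\infty$ we set
\[
 B_\rho(\theta)=\sum_{n\ge0}\Big(\frac1{q_n}-\frac1\rho\Big)_{\!+}
 \log\frac{q_{n+1}}{q_n}.
\]
This vanishes for $\rho\le1$ and is a finite sum for $\rho<\infty$. By \eqref{cf},
$B_\infty(\theta)$ differs by a bounded amount from Brjuno's series
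$\sum q_n^{-1}\log q_{n+1}$.

\subsection{The log-determinant functional}
Let
\[
 \Phi(s)=\frac s2\coth\frac s2-1,\qquad
 \omega(s)=\frac{\Phi(s)}{s^2}=\sum_{n\ge1}\frac2{s^2+4\pi^2n^2}.
\]
The series shows that $\omega(s)$ and $\Phi'(s)/s$ are positive, even and
decreasing in $|s|$, with $\omega(0)=\frac1{12}$. Moreover
$\Phi''=\Phi/(2\sinh^2\frac s2)>0$, $\Phi(s)\ge\frac{|s|}2-1$, and $\Phi'$
increases from $0$ to $\frac12$ on $[0,\infty)$. Expanding the inverse function of
$\Phi'$ and integrating it, we get, for $s\ge0$ and $0\le v\le\frac14$,
\begin{equation}\label{legendre}
 \Phi'(s)\le v\ \Longrightarrow\ s\le6v+Cv^2,\qquad\quad
 vs-\Phi(s)\le3v^2+Cv^3 .
\end{equation}

For $x\in\cD$, left and right multiplication by $x$ are commuting selfadjoint
operators $x_L,x_R$ on $L^2(A_\theta,\vp_0)$. Let $\Gamma_x$ be their joint spectral
measure in the vector $(\pi/\tau_2)^{1/2}\delta x$. Its mass is $\cE(x)$. Put
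\[
 \cF(x)=\int\omega(a-b)\,d\Gamma_x(a,b),\qquad
 \cG(x)=\int\frac{\Phi'(a-b)}{a-b}\,d\Gamma_x(a,b).
\]
Both are even in $x$ and unchanged when a scalar is added. One has $\cF\le\cG$ and
$\cF\le\cE/12$.

A \emph{dilaton} is an element $h=h^*\in A_\theta^\infty$. Let
$F(h)=-\log\Det'\triangle_\vp+\log\vp(1)$. The function $\frac13-K_2$ of \cite{CM}
is $4\omega$, so the closed formula of \cite[Theorem 4.6]{CM} reads
\begin{equation}\label{polyakov}
 F(h)-F(0)=\cF(h).
\end{equation}

For a real function $g$ which is $C^1$, or continuous and piecewise linear, let
$g[a,b]=\frac{g(a)-g(b)}{a-b}$, with $g[a,a]$ the right derivative.

\begin{lem}\label{chain}
Let $x\in\cD$.
\begin{itemize}
\item[(i)] One has $g(x)\in\cD$, and $\Gamma_{g(x)}$ is the image of
$g[a,b]^2\,d\Gamma_x$ under $g\times g$.
\item[(ii)] If the $g_i$ are piecewise linear and $\sum|g_i'|\le1$, then
$\sum\cF(g_i(x))\le\cF(x)$.
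\item[(iii)] If $0\le x\le1$ and $s\ge0$, then $\cF(sx)\ge\Phi(s)\cE(x)$ and
$\cG(sx)\ge s\Phi'(s)\cE(x)$. Equality holds if $x$ is a projection.
\end{itemize}
\end{lem}

\proof
(i) It suffices to prove $\delta(g(x))=g[x_L,x_R]\,\delta x$. For polynomials this
is the Leibniz rule, which passes from the Fej\'er means of $x$ to $x$. The formula
persists when $g_n\to g$ uniformly and $g_n[a,b]\to g[a,b]$ pointwise and boundedly
on the spectrum. This covers $C^1$ functions and then, by one-sided mollification,
piecewise linear ones.

(ii) The numbers $u_i=|g_i[a,b]|$ have sum at most $1$. Convexity gives
$\Phi(u_is)\le u_i\Phi(s)$, hence $\sum u_i^2\omega(u_is)\le\omega(s)$. Take $s=a-b$
and use (i).

(iii) On the support of $\Gamma_{sx}$ one has $|a-b|\le s$. For a projection one has
$|a-b|=s$ there, since $x(\delta x)x=(1-x)(\delta x)(1-x)=0$.
\endproof

\subsection{Projections}\label{proj}
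We use the Weyl operators $U(z)=\exp(z\mathsf a^*-\bar z\mathsf a)$ on Fock space,
with vacuum $\Omega$. They satisfy $U(z)U(w)=e^{i\Im(z\bar w)}U(z+w)$ and
$\langle U(z)\Omega,\Omega\rangle=e^{-|z|^2/2}$. For $\ve>0$ the formula
\begin{equation}\label{fock}
 W_m\mapsto U(z_m),\qquad z_m=(\pi\ve/\tau_2)^{1/2}(m_1+\tau m_2),
\end{equation}
defines a representation of $A_\ve$, and $|z_m|^2=\ve Q(m)$. Replacing $z_m$ by
$\bar z_m$ gives a representation of $A_{-\ve}$.

The next lemma is known. The bound is due to D\k{a}browski, Krajewski and Landi
\cite{DKL}, and the extremal projection comes from \cite{Bo,Lu,DLL}. We include the
argument in order to fix the normalization.

\begin{lem}\label{inst}
Every projection $p\ne0,1$ in $A_\theta^\infty$ has $\cE(p)\ge1$. There is one with
$\vp_0(p)=\theta$ and $\cE(p)=1$.
\end{lem}

\proof
The Chern number $c_1(p)=2\pi i\,\vp_0(p[\delta_1p,\delta_2p])$ is an integer, and
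$\vp_0(p)\in\Z\pm\theta c_1(p)$; see \cite{Co,PV,Ri}. Hence $c_1(p)\neq0$ if
$p\ne0,1$. The decomposition $\delta p=p\,\delta p+(\delta p)p$ is orthogonal, and
\[
 \|(\delta p)p\|_2^2-\|p\,\delta p\|_2^2=\vp_0(p[\delta p,\delta^*p])
 =\frac{\tau_2}{\pi}c_1(p).
\]
So $\cE(p)\ge|c_1(p)|$, with equality if $(\delta^*p)p=-(p\,\delta p)^*$ vanishes.

Represent the simple algebra $A_\theta$ by \eqref{fock}, with $\ve=\theta$. It
commutes with the $U(\zeta)$ for $\zeta$ in the lattice $\Lambda=\{z_m/\theta\}$,
whose density is $\theta/\pi<1/\pi$. By \cite{SW}, the vectors $U(\zeta)\Omega$,
$\zeta\in\Lambda$, then form a Riesz basis of their closed span. For a Schwartz
vector $\xi$, Janssen's form \cite{Ja} of the Poisson formula is
\[
 S_\xi:=\sum_{\zeta\in\Lambda}\langle\,\cdot\,,U(\zeta)\xi\rangle\,U(\zeta)\xi
 =\theta\sum_m\langle\xi,W_m\xi\rangle W_m .
\]
Thus $S_\Omega\in A_\theta^\infty$ has closed range. Its range projection $p$ and
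the partial inverse $S_\Omega^{-1/2}$ lie in $A_\theta^\infty$, by holomorphic
functional calculus. For $\xi=S_\Omega^{-1/2}\Omega$ the vectors $U(\zeta)\xi$ are
orthonormal and $p=S_\xi$. Therefore $\vp_0(p)=\theta$ and $|c_1(p)|=1$. Finally,
$\delta^*p$ is a multiple of $[\mathsf a,p]$. This commutator kills each
$U(\zeta)\Omega$, which is an eigenvector of $\mathsf a$ fixed by $p$. Hence
$(\delta^*p)p=0$.
\endproof

\section{Layers of a dilaton}\label{layers}

\subsection{Two capacity estimates}

\begin{defn}
Let $I=[\alpha,\beta]\subset(0,\frac12]$. An \emph{$I$-step} is an element
$x\in\cD$ with $0\le x\le1$, $\mu_x(\{1\})\ge\alpha$ and $\mu_x(\{0\})\ge1-\beta$.
We write $\ell_I=\log(\beta/\alpha)$.
\end{defn}

Our upper bounds rest on the following two propositions. Their proofs use only \S1
and are given in \S\ref{tech}.

\begin{prop}\label{arith}
There are constants $b\in(0,\frac18]$ and $C_1$ with the following property. Put
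$b_n=b/q_n$. Let $n\ge0$ and $j\ge1$ be integers with $j^6b_{n+1}<b_n$, and let
\[
 I=I_{n,j}=\big[\,j^6b_{n+1},\ \min\{(j+1)^6b_{n+1},\,b_n\}\,\big].
\]
Then every $I$-step $x$ satisfies
\[
 \frac1{\cE(x)}\le R_I:=\frac{\ell_I+C_1j^{-2}}{q_n}.
\]
\end{prop}

\begin{prop}\label{thin}
There is a constant $\ve_0>0$ with the following property. If
$I=[\alpha,\beta]\subset(0,\frac12]$ and $\beta-\alpha\le\ve_0\alpha$, then every
$I$-step $x$ satisfies $\cE(x)\ge\frac12$ and
\[
 \cF(sx)\ge\frac s2-7\qquad(s\ge0).
\]
\end{prop}

\subsection{Subdivision along the continued fraction}
The intervals $I_{n,j}$ and $[b,\frac12]$ tile $(0,\frac12]$. Since
$\ell_{I_{n,j}}\le6/j$, we have
\begin{equation}\label{Rsmall}
 R_{I_{n,j}}\le\frac{C}{jq_n}.
\end{equation}
Call $I_{n,j}$ \emph{regular} if $R_{I_{n,j}}\le\frac12$. By \eqref{Rsmall} at most
$C$ of these intervals are not regular. Cut those, and $[b,\frac12]$, into at most
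$C$ \emph{thin} intervals, to which Proposition \ref{thin} applies. From now on $I$
runs over the regular and the thin intervals.

Define $q(y)=q_n$ if $b_{n+1}\le e^{-y}<b_n$, and $q(y)=1$ if $b\le e^{-y}\le1$. In
the variable $y$, the interval $I=[\alpha,\beta]$ becomes $[y_I,y_I+\ell_I]$, where
$y_I=\log(1/\beta)$ and $\ell_I\le C$. On its interior $q(y)$ has a constant value
$q_I$. By construction
\begin{equation}\label{intq}
 \int_0^\infty\Big(\frac1{q(y)}-\frac1\rho\Big)_{\!+}dy\le B_\rho(\theta)+C .
\end{equation}

\begin{lem}\label{window}
There are numbers $e_I\ge0$ with $\sum e_I\le C$ such that the following holds for
every $I$-step $x$ and every $s\ge0$.
\begin{itemize}
\item[(i)] If $0\le u\le\frac12$, then $us\le\cF(sx)+u^2(3\ell_I/q_I+e_I)$.
\item[(ii)] If $0<\kappa<1$ and $\cG(sx)\le\kappa s/2$, then
$s\le3\kappa\ell_I/q_I+\kappa e_I/(1-\kappa)$.
\end{itemize}
\end{lem}

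\proof
Let $I=I_{n,j}$ be regular. Lemma \ref{chain}(iii), Proposition \ref{arith} and
\eqref{legendre} give
\[
 us-\cF(sx)\le R_I^{-1}\big(uR_Is-\Phi(s)\big)\le3u^2R_I+Cu^3R_I^2 .
\]
Under the hypothesis of (ii) they give $\Phi'(s)\le\kappa R_I/2$, whence
$s\le3\kappa R_I+C\kappa^2R_I^2$. So we may take $e_I=3C_1/(j^2q_n)+CR_I^2$. These
numbers have bounded sum by \eqref{Rsmall} and \eqref{cf}.

Let $I$ be thin. For $u\le\frac18$, the same computation with $2$ in place of $R_I$
gives $us-\cF(sx)\le Cu^2$. For $\frac18\le u\le\frac12$, Proposition \ref{thin}
gives $us-\cF(sx)\le7\le Cu^2$. In (ii), use $\cF\le\cG$ and take
$u=\min\{\kappa,\frac12\}$. Then $(u-\kappa/2)s\le Cu^2$, and so
$s\le C\kappa/(1-\kappa)$. We may thus take $e_I=C$.
\endproof

\subsection{Decomposition of a dilaton}\label{decomp}
Let $h$ be a dilaton for which $0$ is a median of $\mu_h$. For $0<\alpha<1$ choose a
number $t(\alpha)$ with
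\[
 \mu_h\big((t(\alpha),\infty)\big)\le\alpha\le\mu_h\big([t(\alpha),\infty)\big),
 \qquad t(\tfrac12)=0 .
\]
The function $t$ is bounded and nonincreasing, and it carries Lebesgue measure to
$\mu_h$. For $I=[\alpha,\beta]$ put
\[
 s_I=t(\alpha)-t(\beta),\qquad g_I(a)=\min\{(a-t(\beta))_+,\,s_I\}.
\]
If $s_I>0$, the \emph{layer} $g_I(h)$ is $s_I$ times an $I$-step. If $s_I=0$ it
vanishes and can be ignored. Monotonicity of $t$ and Lemma \ref{chain}(ii) give
\begin{equation}\label{sumlayers}
 t(e^{-y})\le\sum_{y_I<y}s_I,\qquad \sum_I\cF(g_I(h))\le\cF(h_+),\qquad
 \cF(h_+)+\cF((-h)_+)\le\cF(h).
\end{equation}

\section{The determinant inequality}

We can now state the main result. Recall that $\cC_\theta(\sigma,r)$ is the best
constant in (2), as $h$ runs over all dilatons.

\begin{thm}\label{main}
There are constants $c,C>0$, depending only on $\tau$, such that the following
holds for every irrational $\theta$, every $\sigma>0$ and every $0<r\le\infty$.
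\begin{itemize}
\item[(i)] If $\sigma\le1$ and $\sigma r\le c$, then
\[
 \big(\|k\|_r\|k^{-1}\|_r\big)^{\sigma}\,\frac{\Det'\triangle_\vp}{\vp(1)}
 \le\Det'\triangle ,
\]
with equality if and only if $k$ is a scalar.
\item[(ii)] If $\sigma\le1$ and $\rho=3\sigma r/4$, then
\[
 \sigma^2\big(\tfrac32B_\rho(\theta)-C\big)\le\log\cC_\theta(\sigma,r)\le
 \sigma^2\big(\tfrac32B_\rho(\theta)+C\big).
\]
\item[(iii)] If $\sigma>1$, then $\cC_\theta(\sigma,r)=\infty$.
\end{itemize}
\end{thm}

Put $\lambda=\sigma/2$ and $\nu=r/2$, so that $\rho=3\lambda\nu$ and
$\lambda/\nu=3\lambda^2/\rho$. Let
\[
 M_\nu(h)=\frac1\nu\log\vp_0(e^{\nu h}),\qquad
 \osc_\nu(h)=M_\nu(h)+M_\nu(-h)=2\log\big(\|k\|_r\|k^{-1}\|_r\big).
\]
As $\nu\to\infty$, $M_\nu(h)$ increases to the top $M_\infty(h)$ of the spectrum of
$h$. By \eqref{polyakov},
\begin{equation}\label{variational}
 \log\cC_\theta(\sigma,r)=\sup_h\big(\lambda\,\osc_\nu(h)-\cF(h)\big).
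\end{equation}

\subsection{The upper bound}

\begin{prop}\label{upper}
For $0<\lambda\le\frac12$ and every dilaton $h$,
\[
 \lambda\,\osc_\nu(h)\le\cF(h)+6\lambda^2B_\rho(\theta)+C_2\lambda^2 .
\]
\end{prop}

\proof
By monotonicity in $\nu$, and since $B_\rho=0$ for $\rho\le1$, we may assume
$1\le\rho<\infty$. Add a scalar to $h$ so that \S\ref{decomp} applies. Consider the
probability density on $(0,\infty)$ and its tail,
\[
 w(y)=\exp\big(\nu t(e^{-y})-y-\nu M_\nu(h)\big),\qquad H(y)=\int_y^\infty w .
\]
Since $\int yw=\int H$,
\[
 \nu M_\nu(h)=\nu\int t(e^{-y})\,w\,dy-\int H\,dy-\int w\log w\,dy .
\]
Apply $\log X\le X-1$ to $X=H(1-H)/w$ and integrate against $w$. As
$\int w\log(H(1-H))\,dy=-2$, this gives $-\int w\log w\le1+\int H(1-H)$. Therefore
\begin{equation}\label{gibbs}
 \lambda M_\nu(h)\le\lambda\int t(e^{-y})\,w\,dy
 +\frac{3\lambda^2}\rho\Big(1-\int H^2dy\Big).
\end{equation}
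Now use \eqref{sumlayers}, and Lemma \ref{window}(i) with $u=\lambda H(y_I)$:
\[
 \lambda\int t(e^{-y})\,w\,dy\le\sum_I\lambda H(y_I)s_I
 \le\cF(h_+)+3\lambda^2\sum_IH(y_I)^2\frac{\ell_I}{q_I}+C\lambda^2 .
\]
The last sum exceeds $\int H^2q^{-1}dy$ by at most
$\sum\ell_I\big(H(y_I)^2-H(y_I+\ell_I)^2\big)\le C$. With \eqref{gibbs} and
\eqref{intq} we obtain
\[
 \lambda M_\nu(h)-\cF(h_+)\le3\lambda^2\int H^2\Big(\frac1q-\frac1\rho\Big)dy
 +C\lambda^2\le3\lambda^2B_\rho(\theta)+C\lambda^2 .
\]
Add the same inequality for $-h$ and use \eqref{sumlayers} again.
\endproof

\subsection{Changing the angle}
The following map is needed here and in \S\ref{tech}. The estimate \eqref{BL} is a
form of the Berezin--Lieb inequality \cite{Be,Li}.

\begin{lem}\label{transfer}
Let $\ve=|\vartheta-\vartheta'|>0$. The formula $\Pi(W_m)=e^{-\ve Q(m)/2}W_m$
defines a positive, unital, trace preserving map
$\Pi:A_\vartheta\to A^\infty_{\vartheta'}$, with $\cE(\Pi x)\le\cE(x)$. If $x=x^*$
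and $g'$ is Lipschitz with constant $K$, then
\begin{equation}\label{BL}
 |\vp_0(g(x))-\vp_0(g(\Pi x))|\le\tfrac12K\ve\,\cE(x).
\end{equation}
\end{lem}

\proof
The map $\Pi$ is the homomorphism $W_m\mapsto W_m\otimes W_m$ from $A_\vartheta$ to
$A_{\vartheta'}\otimes A_{\vartheta-\vartheta'}$, followed by the vacuum state of
\eqref{fock} on the second factor. This gives positivity. The other properties of
$\Pi$ are read off the Fourier coefficients.

For real $a$ we have $\Pi x-a\le\Pi((x-a)_+)$, so
$\vp_0((\Pi x-a)_+)\le\vp_0((x-a)_+)$. Hence $\vp_0(f(\Pi x))\le\vp_0(f(x))$ for
every convex $f$. Taking $f(a)=\frac12Ka^2\pm g(a)$, we bound the left side of
\eqref{BL} by
\[
 \tfrac12K\big(\|x\|_2^2-\|\Pi x\|_2^2\big)
 =\tfrac12K\sum(1-e^{-\ve Q(m)})|x_m|^2\le\tfrac12K\ve\,\cE(x).
\]
\endproof

\begin{lem}\label{state}
Let $\Sigma_n=\sum_{j\le n}q_j^{-1}\log(q_{j+1}/q_j)$. For each $n\ge0$ there is a
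positive $D\in A_\theta^\infty$ with
\[
 \vp_0(D)=1,\qquad\|D\|_\infty\le Cq_nq_{n+1},\qquad
 \sum_{m\ne0}\frac{|D_m|^2}{Q(m)}\ge\Sigma_n-C .
\]
\end{lem}

\proof
For a state $\psi$ put $J(\psi,R)=\sum_{0<Q(m)\le R}|\psi(W_m)|^2/Q(m)$.

Let $\psi$ be a pure state of $A_{p_n/q_n}$, and write $q=q_n$ and
$R_n=q_nq_{n+1}$. Then $\psi$ is a vector state in an irreducible representation of
dimension $q$. There the $W_{qm}$ are scalars, and the $W_m$, $m$ mod $q$, form an
orthogonal basis of the matrices. So $|\psi(W_m)|^2$ is $q\Z^2$-periodic, with sum
$q$ over a period. Counting lattice points in each residue class gives
\[
 N(R):=\sum_{Q(m)\le R}|\psi(W_m)|^2=\frac Rq+O(\sqrt R)\qquad(R\ge q^2).
\]
By partial summation,
$J(\psi,R_n)\ge J(\psi,q^2)+q^{-1}(\log(q_{n+1}/q_n)-C)$.

Suppose $0<|\vartheta-p_n/q_n|\le1/R_n$, and let $\Pi:A_\vartheta\to A_{p_n/q_n}$.
Since $e^{-\ve Q}\ge1-\ve Q$, replacing $\psi$ by $\psi\circ\Pi$ lowers
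$J(\cdot,R_n)$ by at most $N(R_n)/R_n\le C/q$. Thus
\begin{equation}\label{induct}
 J(\psi\circ\Pi,R_n)\ge J(\psi,q_n^2)
 +\frac1{q_n}\Big(\log\frac{q_{n+1}}{q_n}-C\Big).
\end{equation}

The function $J(\cdot,q_n^2)$ is convex and continuous on the states of
$A_{p_n/q_n}$. It therefore attains its maximum $J_n\ge0$ at a pure state $\psi_n$.
Apply \eqref{induct} to $\psi_n$ with $\vartheta=p_{n+1}/q_{n+1}$. As
$R_n\le q_{n+1}^2$, the left side is at most $J_{n+1}$. By induction and \eqref{cf},
$J_n\ge\Sigma_{n-1}-C$, where $\Sigma_{-1}=0$.

Now apply \eqref{induct} with $\vartheta=\theta$. The resulting state of $A_\theta$
has $J(\cdot,R_n)\ge\Sigma_n-C$. By \eqref{cf}, its value on $W_m$ is at most
$e^{-Q(m)/4R_n}$ in modulus. It is therefore of the form $\vp_0(D\,\cdot)$, with $D$
smooth and positive, and $\|D\|_\infty\le\sum|D_m|\le CR_n$.
\endproof

\subsection{Proof of Theorem \ref{main}}
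(ii) The upper bound is Proposition \ref{upper}. For $\rho\le1$ the lower bound
follows by taking $h=0$.

Otherwise choose $n$ with $q_n<\rho$, and take $D$ from Lemma \ref{state}. Put
$f=D-T_zD$ and $G=L^{-1}f$. Then
\[
 \vp_0(fG)=\cE(G)=\sum_{m\ne0}|1-e^{im\cdot z}|^2\frac{|D_m|^2}{Q(m)}.
\]
Averaging over $z$ shows that this is at least $2\Sigma_n-C$ for some $z$. Jensen's
inequality for the state $\vp_0(D\,\cdot)$ gives
$M_\nu(h)\ge\vp_0(Dh)-\nu^{-1}\log\|D\|_\infty$, and likewise for $-h$ and $T_zD$.
For $h=6\lambda G$ we have $\cF(h)\le\cE(h)/12=3\lambda^2\cE(G)$. Hence
\begin{align*}
 \lambda\,\osc_\nu(h)-\cF(h)
 &\ge3\lambda^2\cE(G)-\frac{6\lambda^2}\rho\log(Cq_nq_{n+1})\\
 &\ge6\lambda^2\Big(\Sigma_n-\frac{\log q_{n+1}}\rho-C\Big).
\end{align*}
If $\rho<\infty$, take the largest $n$ with $q_n<\rho$; then
$\Sigma_n-\rho^{-1}\log q_{n+1}=B_\rho(\theta)$. If $\rho=\infty$, let
$n\to\infty$.

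\medskip
(iii) Let $p$ be the projection of Lemma \ref{inst}. For $s>0$,
\begin{equation}\label{ray}
 \cF(sp)=\Phi(s)\le\frac s2,\qquad
 \osc_\nu(sp)\ge s+\frac1\nu\log\big(\theta(1-\theta)\big).
\end{equation}
So \eqref{variational} is infinite for $\lambda>\frac12$.

\medskip
(i) Equality is clear for scalar $h$, so let $h$ be nonscalar. All elements in this
step are functions of $h$. For a probability density $D$ let
$S(D)=\vp_0(D\log D)$. Gibbs' inequality states that
$M_\nu(h)\ge\vp_0(Dh)-S(D)/\nu$, with equality when $D$ is proportional to
$e^{\nu h}$. Put
\[
 D_\pm=\frac{e^{\pm\nu h}}{\vp_0(e^{\pm\nu h})},\qquad f=D_+-D_-,\qquad
 S=S(D_+)+S(D_-)>0,
\]
and $u=\vp_0(f_+)=\vp_0(f_-)\in(0,1]$. Then
\begin{equation}\label{exact}
 \lambda\,\osc_\nu(h)=\lambda\vp_0(fh)-3\lambda^2S/\rho .
\end{equation}
Apply Proposition \ref{upper} with the parameters $\lambda'=\lambda u$ and
$\nu'=1/(3\lambda')$, for which $\rho'=1$. Bound $\osc_{\nu'}(h)$ from below by
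Gibbs' inequality with the densities $f_\pm/u$. This gives
\begin{equation}\label{rescaled}
 \lambda\vp_0(fh)\le\cF(h)+C_2\lambda^2u^2
 +3\lambda^2\,\vp_0\big(u|f|\log(|f|/u)\big).
\end{equation}

The convex function $\Psi(a)=|a|\log(1+|a|)$ satisfies
$\Psi(a+a')\le2\Psi(a)+2\Psi(a')$, and $\Psi(a-1)\le2(a\log a-a+1)$ for $a\ge0$.
Hence $\vp_0(\Psi(f))\le4S$. By Jensen's inequality, $2u^2\le\Psi(2u)\le4S$. By
concavity, $u\log(1+|f|/u)\le\log(1+|f|)$, so the last trace in \eqref{rescaled} is
at most $4S$. Together with \eqref{exact} this yields
\[
 \lambda\,\osc_\nu(h)-\cF(h)\le\big(2C_2+12-3/\rho\big)\lambda^2S .
\]
The right side is negative once $\rho=3\sigma r/4$ is less than $3/(2C_2+12)$.
\qed

\section{Total curvature and distortion}

In \cite[\S4.2]{CM} the scalar curvature is defined as $(\grad_hF)\,e^h$, where
$\grad_hF\in A_\theta^\infty$ is determined by
$\vp_0(a\,\grad_hF)=\frac d{d\ve}\big|_{\ve=0}F(h+\ve a)$. We call
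\[
 \kappa(h)=\vp_0(|\grad_hF|)
\]
the \emph{total absolute curvature}. On the ordinary torus this quantity is
$\frac1{12\pi}\int|K|\,dA$. The next theorem is a counterpart of the estimate of
Brezis and Merle \cite{BM}, with a threshold that does not depend on $r$.

\begin{thm}\label{curv}
Let $\theta$ be irrational and $0<r\le\infty$. If $0<\kappa<1$ and
$\kappa(h)\le\kappa$, then
\[
 \log\big(\|k\|_r\|k^{-1}\|_r\big)\le3\kappa\,B_{3\kappa r}(\theta)
 +\frac{C\kappa}{1-\kappa}.
\]
On the set of dilatons with $\kappa(h)<1$, the left side is unbounded.
\end{thm}

\proof
We may assume $1\le\rho<\infty$, where now $\rho=3\kappa r=6\kappa\nu$. Normalize
$h$ as in \S\ref{decomp}. For a polynomial $g$, differentiate $\cF(h+\ve g(h))$
using Lemma \ref{chain}(i). This gives
\[
 \vp_0\big(g(h)\,\grad_hF\big)=\int\frac{\Phi'(a-b)}{a-b}\,g[a,b]\,d\Gamma_h .
\]
The identity extends to $g=g_I$ by the approximation used in that lemma. Since
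$0\le g_I[a,b]\le1$ and $\Phi'$ is odd and increasing, the right side is at least
$\cG(g_I(h))$. Scale invariance gives $\vp_0(\grad_hF)=0$, so the left side is at
most $\kappa\|g_I(h)-s_I/2\|_\infty\le\kappa s_I/2$. Thus Lemma \ref{window}(ii)
applies to every layer. By \eqref{sumlayers} and \eqref{intq},
\[
 t(e^{-y})\le3\kappa\int_0^y\frac{dy'}{q(y')}+\frac{C\kappa}{1-\kappa}
 \le3\kappa B_\rho(\theta)+\frac{C\kappa}{1-\kappa}+\frac y{2\nu}.
\]
Inserting this in $\vp_0(e^{\nu h})=\int_0^\infty e^{\nu t(e^{-y})-y}dy$, we get
\[
 M_\nu(h)\le3\kappa B_\rho(\theta)+\frac{C\kappa}{1-\kappa}+\frac{\log2}\nu ,
\]
and $1/\nu\le6\kappa$. Since $\cF$ is even, the same holds for $-h$. This proves
the inequality.

Let $p$ be the projection of Lemma \ref{inst}. It minimizes $\cE$ among its smooth
unitary conjugates, so $[p,Lp]=0$. Since $Lp=\lim_{t\to0}(p-e^{-tL}p)/t$ and
$0\le e^{-tL}p\le1$, we have $pLp\ge0\ge(1-p)Lp$. Hence
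\[
 \vp_0(|Lp|)=\vp_0((2p-1)Lp)=2\cE(p)=2 .
\]
By \cite[Proposition 5.2]{CM}, in which $\tilde K_0=8\omega$,
\[
 \grad_{sp}F=2s\omega(s)\,Lp+s^2\omega'(s)\big(p(Lp)p+(1-p)(Lp)(1-p)\big)
 =\Phi'(s)\,Lp .
\]
So $\kappa(sp)=2\Phi'(s)<1$ for all $s>0$, while the distortion is unbounded by
\eqref{ray}.
\endproof

\section{Further remarks}

\subsection{The range of validity}
Let $\sigma\le1$. By Theorem \ref{main}, the constant $\cC_\theta(\sigma,r)$ is
finite for every irrational $\theta$ and every finite $r$. Since
$B_\rho(\theta)\ge(1-\rho^{-1})\log q_1$, it is bounded as a function of $\theta$ if
and only if $\sigma r\le4/3$. In this form the classical threshold survives. For
$r=\infty$ it is finite exactly when $\theta$ is a Brjuno number, and then
\[
 \|k\|_\infty\|k^{-1}\|_\infty\,\frac{\Det'\triangle_\vp}{\vp(1)}
 \le C\,e^{\frac32B_\infty(\theta)}\,\Det'\triangle .
\]

\subsection{Stability}
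Whenever $\cC_\theta(1,r)$ is finite, Theorem \ref{main} and \eqref{ray} show that
\[
 \inf\big\{F(h)-F(0)\ :\ \log(\|k\|_r\|k^{-1}\|_r)=X\big\}-X
\]
is a bounded function of $X\ge0$. We have not determined the largest constant $c$
in Theorem \ref{main}(i), nor the bounded remainder in (3).

\section{Capacity calculations}\label{tech}

It remains to prove Propositions \ref{arith} and \ref{thin}. Besides \S1 we use
Lemma \ref{transfer}, whose proof does not depend on them.

\subsection{Rational angles}

\begin{lem}\label{rational}
There is $c_0\in(0,\frac14]$ with the following property. Let $p/q$ be a reduced
fraction, $y=y^*\in A^\infty_{p/q}$ and $u<v$. If $\mu_y([v,\infty))\ge\alpha>0$ and
$\mu_y((u,\infty))\le\beta\le c_0/q$, then
\[
 q\,(v-u)^2\le\cE(y)\log(\beta/\alpha).
\]
\end{lem}

\proof
Let $\pi_0$ be an irreducible representation, of dimension $q$, and put
$Y(z)=\pi_0(T_zy)$. Give $\R^2$ the flat metric whose Laplacian has symbol
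proportional to $Q$, scaled so that $X=\R^2/\frac{2\pi}q\Z^2$ has area $1$. Up to
isometry, $X$ depends only on $\tau$. The automorphism $T_z$ is inner for
$z\in\frac{2\pi}q\Z^2$. So the ordered eigenvalues of $Y(z)$ define a Lipschitz
function $f$ on the disjoint union $X_q$ of $q$ copies of $X$.

The trace $\vp_0$ is the mean over $z$ of $q^{-1}\Tr\,\pi_0T_z$. Hence the area of
$\{f>t\}$ is $A(t)=q\mu_y((t,\infty))$. Conformal invariance of the Dirichlet
integral and the Hoffman--Wielandt inequality give
\[
 \cE(y)=\frac1{4\pi q}\int_{\R^2/2\pi\Z^2}\Tr\,|\nabla Y|^2
 \ge\frac q{4\pi}\int_{X_q}|\nabla f|^2 .
\]
On a flat torus, disks have least perimeter among sets of any given small area
\cite{HHM}. So there is $c_0$ such that sets of area $A\le c_0$ in $X$ have
perimeter at least $\sqrt{4\pi A}$. The same holds in $X_q$, since the square root
is subadditive.

Let $E(t)=\int_{f=t}|\nabla f|$. By the coarea formula and Cauchy--Schwarz,
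$4\pi A(t)\le-A'(t)E(t)$ for almost every $t\in(u,v)$. Therefore
\[
 (v-u)^2\le\int_u^vE(t)\,dt\int_u^v\frac{-A'(t)}{4\pi A(t)}\,dt
 \le\frac{4\pi\cE(y)}q\cdot\frac1{4\pi}\log\frac\beta\alpha .
\]
\endproof

\begin{proof}[Proof of Proposition \ref{arith}]
Take $b=c_0/2$ and $C_1=64/b$, and write $I=[\alpha,\beta]$. We may assume
$\cE(x)\le q_nj^2/C_1$, since otherwise the claim is trivial. Let
$y=\Pi x\in A^\infty_{p_n/q_n}$ and $\eta=1/(4j)$.

Apply \eqref{BL} to two piecewise quadratic functions with $K=4/\eta^2$, one rising
from $0$ to $1$ on $[1-\eta,1]$ and the other on $[0,\eta]$. This gives
\[
 \mu_y([1-\eta,\infty))\ge\alpha-d,\qquad\mu_y((\eta,\infty))\le\beta+d,
\]
where
\[
 d=\frac{2\cE(x)}{\eta^2q_nq_{n+1}}\le\frac{32j^4}{C_1q_{n+1}}=\frac\alpha{2j^2}.
\]
As $\beta+d\le2b_n=c_0/q_n$, Lemma \ref{rational} applies. Using
$\cE(y)\le\cE(x)$ and $\ell_I\le6/j$, we find
\[
 \frac{q_n}{\cE(x)}\le\frac1{(1-2\eta)^2}\log\frac{\beta+d}{\alpha-d}
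 \le\Big(1+\frac3j\Big)\Big(\ell_I+\frac2{j^2}\Big)\le\ell_I+\frac{26}{j^2}.
\]
Since $C_1\ge26$, this is the claim.
\end{proof}

\subsection{Almost projections}
We now extend Lemma \ref{inst} to elements which are projections outside a spectral
subspace of small trace. The proof combines two classical devices: smoothing a map
of small mean oscillation in order to define its degree \cite{BN}, and Widman's hole
filling \cite{Wi}.

\begin{lem}\label{gap}
There is $\gamma\in(0,\frac18]$ with the following property. Let $x\in\cD$,
$0\le x\le1$, and suppose that $\mu_x(\{0\})$ and $\mu_x(\{1\})$ are both at least
$\alpha>0$. Then, with $w=\mu_x((0,1))$,
\[
 \cE(x)\ge1-2(w/\alpha)^\gamma .
\]
\end{lem}

\proof
We may assume $w<\alpha$ and $d:=1-\cE(x)>0$. Put $\epsilon_m=Q(m)|x_m|^2$, so that
$\sum\epsilon_m\le1$. For $0<t\le\alpha/2$ let
\[
 V(t)=\sum_{m\ne0}\epsilon_m\,\phi(tQ(m)),\qquad\phi(v)=\min\{v,v^{-1}\}^{1/2}.
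\]

\emph{Step 1: smoothing.} The operator $P_t=e^{-tL}$ is the average of the $T_z$
against a Gaussian probability measure $dg_t(z)$. By \eqref{count},
$\|P_ta\|_\infty\le Ct^{-1}\|a\|_1$. Put $y=P_tx$. Then $0\le y\le1$, and
\[
 y-y^2=P_t(x-x^2)+{\rm Var}(x),\qquad
 {\rm Var}(a)=\int(T_za-P_ta)^2\,dg_t(z).
\]
The first term has norm at most $Cw/t$. Split $x=x'+x''$, where $x'$ carries the
frequencies with $tQ(m)\le1$. Then
${\rm Var}(x)\le2{\rm Var}(x')+2{\rm Var}(x'')$, and
\[
 \|{\rm Var}(x'')\|_\infty\le\|P_t(x''^2)\|_\infty\le Ct^{-1}\|x''\|_2^2\le CV(t).
\]
Next, ${\rm Var}(x')\le\int(T_zx'-x')^2dg_t$ and
$\int|e^{im\cdot z}-1|^2dg_t\le2tQ(m)$. The inequalities of Minkowski and
Cauchy--Schwarz, with \eqref{count}, give
\[
 \|{\rm Var}(x')\|_\infty\le2t\Big(\sum_{0<tQ(m)\le1}\epsilon_m^{1/2}\Big)^2
 \le2t\,V(t)\sum_{0<tQ(m)\le1}(tQ(m))^{-1/2}\le CV(t).
\]
Thus $\eta:=\|y-y^2\|_\infty\le C(w/t+V(t))$.

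\smallskip
\emph{Step 2: the bound $\cE(y)\ge1-8\eta$.} We may assume $\eta\le\frac18$. The
spectrum of $y$ then lies in $[0,2\eta]\cup[1-2\eta,1]$. Let $p\in A_\theta^\infty$
be the spectral projection of the second interval.

If $p=0$, then $y\le\frac14$. Compressing to the eigenspace $\{x=1\}$, we would get
$\|x-y\|_2^2\ge\frac9{16}\alpha$. But $\|x-y\|_2^2\le t\cE(x)\le\alpha/2$. So
$p\ne0$, and likewise $p\neq1$. Now $p$ is a piecewise linear function of $y$ with
slope at most $(1-4\eta)^{-1}$. Lemmas \ref{chain}(i) and \ref{inst} give
$\cE(y)\ge(1-4\eta)^2\ge1-8\eta$.

\smallskip
\emph{Step 3: hole filling.} We have
$\cE(x)-\cE(y)\ge\frac12\sum_{tQ(m)\ge1}\epsilon_m$. Write $t=\alpha u/2$ and
$v_m=\alpha Q(m)/2$. The first two steps show that, for $0<u\le1$,
\begin{equation}\label{hole}
 d+\frac12\sum_{uv_m\ge1}\epsilon_m
 \le C_3\Big(\frac w{\alpha u}+\sum_{m\ne0}\epsilon_m\phi(uv_m)\Big).
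\end{equation}
Let $\gamma'=\min\{\frac14,\frac1{12C_3}\}$. Let $N>1$ satisfy $N^2w\le\alpha$, and
put
\[
 Z=\sum\epsilon_m\big(\min\{v_m,N\}^{\gamma'}-1\big)_+<\infty .
\]
Since $\int_0^\infty\phi(u)u^{-1-\gamma'}du\le6$ and
$\int_0^\infty\phi(u)u^{-1}du=4$, one has
\[
 \int_{1/N}^1\phi(uv)\,u^{-1-\gamma'}du\le6\min\{v,N\}^{\gamma'}.
\]
Integrating \eqref{hole} against $u^{-1-\gamma'}du$ over $[1/N,1]$, we obtain
\[
 d\,\frac{N^{\gamma'}-1}{\gamma'}+\frac Z{2\gamma'}\le C_3(1+6+6Z).
\]
By the choice of $\gamma'$, the term in $Z$ on the left absorbs that on the right.
Hence $d(N^{\gamma'}-1)\le1$, and $d\le2N^{-\gamma'}$ because $d\le1$. Take
$N=(\alpha/w)^{1/2}$, or let $N\to\infty$ if $w=0$. This proves the lemma with
$\gamma=\gamma'/2$.
\endproof

The loss in Lemma \ref{gap} is a power of $w$. A spectral subspace of trace $w$
costs more than this, as its capacity is at least of logarithmic order.

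\begin{lem}\label{logcap}
Let $x\in\cD$, $0\le x\le1$, with $\mu_x(\{1\})\ge w>0$ and
$\vp_0(x)\le v\le\frac14$. Then
\[
 \cE(x)\ge\frac c{1+\log(v/w)}\ge c\gamma\,(w/v)^\gamma .
\]
\end{lem}

\proof
Let $e$ be the spectral projection of $x$ at $1$, taken in the weak closure of
$A_\theta$. For the first inequality we may increase $w$ and assume
$\vp_0(e)=w\le v$. Then $w=\sum\bar e_mx_m$, with $|e_m|\le w$, $|x_m|\le v$ and
$\sum|e_m|^2=w$. Let $R=1/(4C_0v)$. By \eqref{count}, the terms with $Q(m)\le R$
contribute at most $wv(1+C_0R)\le w/2$. By Cauchy--Schwarz and \eqref{count},
\[
 \frac{w^2}{4}\le\cE(x)\sum_{Q(m)>R}\frac{|e_m|^2}{Q(m)}
 \le\cE(x)\Big(\sum_{R<Q(m)\le1/w}\frac{w^2}{Q(m)}+w^2\Big)
 \le Cw^2\Big(1+\log\frac vw\Big)\cE(x).
\]
The second inequality follows from $1+\log X\le X^\gamma/\gamma$ for $X\ge1$.
\endproof

\subsection{Thin layers}
The function $\Phi$ leaves enough room to add the gain of Lemma \ref{logcap} to the
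bound of Lemma \ref{gap}.

\begin{proof}[Proof of Proposition \ref{thin}]
Choose $\ve_0\le\frac12$ so small that
$2\ve_0^\gamma\le\min\{\frac12,c\gamma/72\}$, with $c$ from Lemma \ref{logcap}.
Lemma \ref{gap} then gives $\cE(x)\ge\frac12$.

Let $g$ be the piecewise linear function which rises from $0$ to $1$ on $[0,12]$ and
is constant elsewhere. Let $\chi$ be equal to $1$ on $[0,12]$, to $0$ outside
$[-1,13]$, and linear in between. For $u\ge0$ put
\[
 A_1(u)=\int\big(g(t+u)-g(t)\big)^2dt,\qquad
 A_2(u)=\int\big(\chi(t+u)-\chi(t)\big)^2dt .
\]
Then $A_1(u)\le u^2/12$, $A_1'\le2\int gg'=1$, and $A_2(u)\le\min\{2u^2,28\}$. It
follows that
\begin{equation}\label{slack}
 A_1(u)+\tfrac1{72}A_2(u)\le2\Phi(u).
\end{equation}
Indeed, for $u\le6$ the left side is at most $u^2/9\le2\omega(6)u^2\le2\Phi(u)$. For
$u\ge6$ it is at most $(u-3)+1\le2\Phi(u)$.

Divide \eqref{slack} by $u^2$, set $u=|a-b|$, and integrate against $\Gamma_{sx}$. On
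the diagonal we use instead $\int g'^2+\frac1{72}\int\chi'^2=\frac19\le2\omega(0)$.
By Lemma \ref{chain}(i) and Tonelli's theorem,
\begin{equation}\label{coarea}
 2\cF(sx)\ge\int_\R\Big(\cE\big(g(sx-t)\big)
 +\tfrac1{72}\,\cE\big(\chi(sx-t)\big)\Big)dt .
\end{equation}

Let $1\le t\le s-13$ and $w=\mu_{sx}((t,t+12))$. The element $g(sx-t)$ equals $0$
where $x=0$ and $1$ where $x=1$, and its spectral mass in $(0,1)$ is $w$. By Lemma
\ref{gap},
\[
 \cE\big(g(sx-t)\big)\ge1-2(w/\alpha)^\gamma .
\]
The element $\chi(sx-t)$ vanishes where $x\in\{0,1\}$, so its trace is at most
$\beta-\alpha\le\ve_0\alpha\le\frac14$. It equals $1$ on a spectral subspace of trace
at least $w$. If $w>0$, Lemma \ref{logcap} gives
\[
 \tfrac1{72}\,\cE\big(\chi(sx-t)\big)
 \ge\frac{c\gamma}{72}\Big(\frac w{\ve_0\alpha}\Big)^\gamma\ge2(w/\alpha)^\gamma ,
\]
and this is trivial if $w=0$. The integrand in \eqref{coarea} is therefore at least
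$1$ for $1\le t\le s-13$. Hence $2\cF(sx)\ge s-14$.
\end{proof}

\end{document}
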